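\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\PoA}{PoA}
\newcommand{\bigO}{\mathcal{O}}

\title{The Exact Tree Threshold and the Price of Anarchy\\ in Max-Distance Network Creation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the MAX network creation game (Demaine et al., PODC 2007), each of $n$ selfish nodes buys edges at price $\alpha$ and also pays its largest distance to another node.
Two basic questions are which prices force all Nash equilibria to be trees, and which prices keep the price of anarchy bounded.
Equilibria were known to be trees for $\alpha>19$, and the price of anarchy was recently shown to be unbounded at the single price $\alpha=1$.
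We settle the first question: all equilibria are trees if and only if $\alpha>3$.
We answer the second for every price outside $(1,3]$.
For all $\alpha\le1$, the price of anarchy is $2^{\Theta(\mu)}$ up to a constant factor, where $\mu=\min\{\sqrt{\log n},\,\log n/\log(1/\alpha)\}$.
For $\alpha>3$ it is at most $3$, and for $2<\alpha\le3$ we prove a bound of $\bigO(\log n)$.
Finally, in the quality-of-service version of the game, where edges come in different lengths at different prices, the worst-case price of anarchy is $\Theta(n)$.
This corrects a previously stated bound of $\bigO(n^{1/3})$.
\end{abstract}

\section{Introduction}
Network creation games ask what a network looks like when its nodes build it without coordination.
Every node weighs the price of the edges it buys against its distances in the resulting graph.
It pays the sum of these distances in the SUM-game of Fabrikant et al.~\cite{fabrikant}, and their maximum in the MAX-game of Demaine et al.~\cite{demaine}.
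The loss caused by selfishness is measured by the \emph{price of anarchy}.
Trees have a special role in this theory, since an equilibrium that is a tree costs only a constant factor more than the optimum.
Much work has therefore gone into finding the edge price above which no equilibrium contains a cycle.
For both games the known bounds have decreased steadily, but the threshold was not known for either of them.

In this paper, we determine the threshold for the MAX-game.
We also determine the price of anarchy of this game for all edge prices up to one, up to a constant in the exponent, and its worst case when edges are sold in different qualities.

\subsection{Model \& Notations}
The MAX-game is played by a set $V$ of $n\ge3$ nodes with an edge price $\alpha>0$.
A \emph{strategy} of node $v$ is a set $s_v\subseteq V\setminus\{v\}$ of nodes to which $v$ buys an edge.
A strategy profile $S$ defines the undirected graph $G=G[S]$ of all bought edges.
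We write $d_G$, or simply $d$, for its distances, and $\ecc(v)=\max_{x\in V}d(v,x)$ for the \emph{eccentricity} of $v$.
A node of minimum eccentricity is a \emph{center}, and this minimum is the \emph{radius}.

The private cost of $v$ is $c_v(S)=\alpha|s_v|+\ecc(v)$, and the social cost is $\sum_v c_v(S)$.
A profile is a \emph{Nash equilibrium} (MAX-NE) if no node can lower its private cost by changing its own strategy.
The \emph{price of anarchy} $\PoA(n,\alpha)$ is the largest social cost of a MAX-NE divided by the smallest social cost of any profile.

In a MAX-NE the graph is connected and every edge has exactly one buyer, its \emph{owner}.
We write $u\to v$ for an edge $\{u,v\}$ owned by $u$.
The terms directed path, directed cycle and strongly connected refer to this orientation, whereas distances are always undirected.
Logarithms are to base two.

In the \emph{quality-of-service} version~\cite{qos}, there is an interval $[\check\beta,\hat\beta]$ of positive lengths and a positive, decreasing \emph{price function} $p$ on it.
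A node chooses a length $x$ for each edge it buys and pays $p(x)$.
Distances are weighted by these lengths, and parallel edges are allowed.
This version appears only in Section~\ref{sec:qos}.

\subsection{Related Work}
Demaine et al.~\cite{demaine} introduced the MAX-game and gave the first bounds on its price of anarchy.
Mihal\'ak and Schlegel~\cite{ms} obtained the bound $2^{\bigO(\sqrt{\log n})}$ for all prices, and showed that all equilibria are trees for $\alpha>129$.
Wang~\cite{wang} lowered this to $\alpha>19$, and proved that a tree equilibrium costs at most three times the optimum.

Recently, Schlegel~\cite{schlegel} showed that $\PoA(n,1)\ge2^{\sqrt{\log n}-\bigO(\log\log n)}$ for infinitely many $n$.
His equilibria are subdivided bipartite double covers of the distance-uniform graphs of Lavrov, Loh and Messegu\'e~\cite{llm}.
They depend on an indifference that holds only at $\alpha=1$.
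He also showed that the price of anarchy is constant for $\alpha\le n^{-\varepsilon}$ with fixed $\varepsilon>0$.
He asked which other prices allow an unbounded price of anarchy, and noted that $19$ is not known to be the tree threshold.

For the SUM-game, Albers et al.~\cite{albers} proved that all equilibria are trees for $\alpha\ge12n\lceil\log n\rceil$.
After a series of improvements, including~\cite{ms,mmm,am,bl}, the best bound is $2n$, due to Dippel and Vetta~\cite{dv}.
The conjectured threshold is $n$.
We take two ideas from this line of work.
One is to let a node give up edges that a shortest-path tree does not use and connect to the root instead.
The other is that, for high prices, a shortest cycle through an edge is directed~\cite{am,bl,dv}.

Cord-Landwehr, M\"acker and Meyer auf der Heide~\cite{qos} introduced the quality-of-service versions of both games and studied the existence and quality of their equilibria.
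For the MAX-game they state that the price of anarchy is $\bigO(n^{1/3})$ for every price function.

\subsection{Our Results}
Our main result is that every MAX-NE is a tree for $\alpha>3$ (Theorem~\ref{thm:tree}).
The threshold is exact: for every fixed $\alpha\le3$ and all sufficiently large $n$, some MAX-NE contains a cycle (Theorems~\ref{thm:seven} and~\ref{thm:cheap}).
The key step is to compare all eccentricities in a $2$-edge-connected component with those of the nodes that own two of its edges.
The proof uses only strategy changes that drop at most two edges and buy at most one.

It follows that $\PoA\le3$ for $\alpha>3$.
For $2<\alpha\le3$, the same tools reduce the bound $2^{\bigO(\sqrt{\log n})}$ to $\bigO(\log n)$ (Theorem~\ref{thm:log}).

For $\alpha\le1$ we construct equilibria that match the known upper bounds up to a constant in the exponent, for every $n$ (Corollary~\ref{cor:cheap}).
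In particular, $\PoA=2^{\Theta(\sqrt{\log n})}$ for every fixed $\alpha\le1$.
Within this range, the price of anarchy is bounded only if $\alpha\le n^{-\Omega(1)}$.
We do not decide whether it is bounded for $1<\alpha\le3$.

With quality of service, the price of anarchy is at most $2n$ for every price function, and at least $n/3$ for a linear one (Theorem~\ref{thm:qos}).

\section{Expensive Edges}
In this section, we study equilibria that contain a cycle.
In all lemmas of the section, $G$ is a MAX-NE graph for a price $\alpha>2$, and $H$ is a $2$-edge-connected component of $G$ with at least one edge.

Every cycle through an edge of $H$ lies in $H$.
For $y\in H$, let $T(y)$ be the connected component of $y$ after deleting the edges of $H$ from $G$, and let $\pi(y)=\max_{x\in T(y)}d(y,x)$.
The sets $T(y)$ partition $V$, and
\begin{equation}\label{eq:gate}
 d(v,x)=d(v,y)+d(y,x)\qquad\text{for all }v,y\in H\text{ and }x\in T(y).
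\end{equation}
We do not assume that $T(y)$ is a tree.
A \emph{fork} is a node that owns at least two edges of $H$.
An edge $u\to v$ is \emph{needed by} a node $z$ if it lies on every shortest path from $z$ to $v$.
In that case $d(z,v)=d(z,u)+1$.

\begin{lemma}\label{lem:reroute}
Let $u\ne z$ be nodes and $F$ a nonempty set of edges owned by $u$.
Let $G'$ arise from $G$ by deleting $F$ and then adding $\{u,z\}$ if it is absent.
\begin{enumerate}
\item[(a)] If no shortest path from $z$ to a node $x$ contains an edge of $F$ that is needed by $z$, then $d_{G'}(u,x)\le d(z,x)+1$.
\item[(b)] Let $\delta\ge0$, and suppose that $d_{G'}(u,v)\le d(z,v)+1+\delta$ for every edge $u\to v$ of $F$ that is needed by $z$. Then
\[
 \ecc(u)+(|F|-1)\alpha\le\ecc(z)+1+\delta.
\]
\end{enumerate}
In particular, (b) holds with $\delta=0$ if no edge of $F$ is needed by $z$.
\end{lemma}
\begin{proof}
Choose a shortest-path tree rooted at $z$ in which an edge $u\to v$ of $F$ is the parent edge of $v$ only if it is needed by $z$.
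Let $P$ be the tree path from $z$ to a node $x$.
If $P$ avoids $u$, then in $G'$ the node $u$ reaches $x$ by $\{u,z\}$ followed by $P$.
If $P$ contains $u$, then its part from $u$ to $x$ is present in $G'$, unless this part starts with a needed edge $u\to v$ of $F$.
This proves (a).

In the exceptional case, the part of $P$ from $v$ to $x$ is present in $G'$, so
$d_{G'}(u,x)\le d_{G'}(u,v)+d(v,x)\le d(z,x)+1+\delta$.
Thus $u$ has eccentricity at most $\ecc(z)+1+\delta$ in $G'$.
It can create $G'$ while saving at least $(|F|-1)\alpha$ in edge costs, which gives (b).
\end{proof}

A cycle is \emph{isometric} if any two of its nodes are joined by a shortest path of $G$ that runs along the cycle.

\begin{lemma}\label{lem:cycle}
Let $C$ be a shortest cycle through some edge of $H$, and let $\ell$ be its length.
\begin{enumerate}
\item[(a)] $C$ is isometric, and $\ell\ge\alpha+2$. In particular, $\ell\ge5$.
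\item[(b)] For every $u\in C$ there is a node $z\in C$ with $d(u,z)\ge\lfloor\ell/2\rfloor-1$ and $\ecc(z)\le\ecc(u)+1$ such that no edge of $C$ owned by $u$ is needed by $z$.
\item[(c)] $C$ is a directed cycle.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $C$ is not isometric.
Among the pairs of its nodes that are closer in $G$ than on $C$, take one with the smallest distance in $G$.
A shortest path between them has no inner node on $C$.
Together with the arc of $C$ containing the given edge, it forms a shorter cycle through that edge, a contradiction.
Deleting an edge of $C$ increases distances by at most $\ell-2$ and saves its owner $\alpha$, so $\ell\ge\alpha+2$.

(b) Let $u=v_0,v_1,\dots,v_{\ell-1}$ be the nodes of $C$ in order, let $k=\lfloor\ell/2\rfloor$, and let $z$ be the owner of $\{v_k,v_{k+1}\}$.
Then $d(u,z)\ge k-1\ge1$.
Both ends of this edge are reached from $u$ by arcs of length at most $k$ that avoid the edge.
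These arcs are shortest paths, so the edge is not needed by $u$, and Lemma~\ref{lem:reroute} gives $\ecc(z)\le\ecc(u)+1$.
Likewise, both $v_1$ and $v_{\ell-1}$ are reached from $z$ by arcs of length at most $k$ that avoid $u$.
This proves the last assertion.

(c) If $C$ is not directed, some node $u$ owns both of its edges on $C$.
Lemma~\ref{lem:reroute}, applied to these two edges and the node $z$ from (b), gives $\ecc(u)+\alpha\le\ecc(z)+1\le\ecc(u)+2$.
This contradicts $\alpha>2$.
\end{proof}

So every edge of $H$ lies on a directed cycle, and $H$ is strongly connected.
If $H$ has no fork, it is a single directed cycle.
If $H$ has a fork, then every directed cycle in $H$ contains one, since otherwise no directed path in $H$ could leave that cycle.

\begin{lemma}\label{lem:skip}
Let $v_0\to v_1\to v_2\to v_3$ be a directed path in $H$, where $v_1$ has degree two in $H$.
\begin{enumerate}
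\item[(a)] We have $\ecc(v_0)\le\max\{\ecc(v_1),\ \pi(v_1)+2\}$.
\item[(b)] If $v_2$ also has degree two in $H$, then
\[
 \ecc(v_0)\le\max\{\ecc(v_1)-1,\ \pi(v_1)+3,\ \pi(v_2)+2\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j=2$ for (a) and $j=3$ for (b), and let $v_0$ replace its edge to $v_1$ by an edge to $v_j$.
For $1\le i<j$, the nodes of $T(v_i)$ are then within distance $1+(j-i)+\pi(v_i)$ of $v_0$.
For any other node $x$, a shortest path in $G$ from $v_1$ to $x$ starts with $v_1,v_0$ or with $v_1,\dots,v_j$.
The rest of this path is unaffected by the change.
Hence $x$ is now within distance $\ecc(v_1)-1$ of $v_0$ in the first case, and within $\ecc(v_1)-j+2$ in the second.
The edge costs of $v_0$ are unchanged, so its new eccentricity is at least $\ecc(v_0)$.
\end{proof}

The next lemma is the key step.
It shows that the forks control the eccentricities of the whole component.

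\begin{lemma}\label{lem:forks}
Suppose that $H$ has a fork, and let $E$ be the largest eccentricity of a fork.
Then every node of $H$ has eccentricity at most $E+1$.
\end{lemma}
\begin{proof}
Let $X$ be the set of nodes of $H$ with eccentricity at least $E+2$.
It contains no fork.
We show that $w\in X$ for every edge $v\to w$ of $H$ with $v\in X$.
Since $H$ is strongly connected, it follows that $X$ is empty.

The node $w$ is not a fork, because $\ecc(w)\ge\ecc(v)-1>E$.
Suppose that $H$ has another edge $v'\to w$.
A shortest cycle $C$ through it is directed, so $C$ avoids the edge $v\to w$ and contains a fork $u$.
As $C$ is isometric, $v\to w$ is not needed by $u$.
Lemma~\ref{lem:reroute} then gives $\ecc(v)\le\ecc(u)+1\le E+1$, a contradiction.

Hence $w$ has degree two in $H$.
Applying~\eqref{eq:gate} to any fork shows that $\pi(w)\le E-1$, so $\pi(w)+2<\ecc(v)$.
Now Lemma~\ref{lem:skip}(a) gives $\ecc(w)\ge\ecc(v)$, and thus $w\in X$.
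\end{proof}

\begin{theorem}\label{thm:tree}
For $\alpha>3$, every MAX-NE graph is a tree.
\end{theorem}
\begin{proof}
Suppose not, and let $H$ be as above.
By Lemma~\ref{lem:cycle}(a), all cycles in $H$ have length at least six.

\smallskip\noindent
\textit{(The component has a fork.)}
Let $u$ be a fork of largest eccentricity $E$.
Take a node $x$ with $d(u,x)=E$, and let $y\in H$ be the node with $x\in T(y)$.
By Lemma~\ref{lem:forks}, all nodes of $H$ are within distance $E+1$ of $x$.
With~\eqref{eq:gate}, this gives
\begin{equation}\label{eq:last}
 d(y,w)\le d(y,u)+1\qquad\text{for all }w\in H.
\end{equation}
Since $u$ lies on an isometric cycle of length at least six, it follows that $y\ne u$.

We apply Lemma~\ref{lem:reroute} with $z=y$ and a set $F$ of two edges of $H$ owned by $u$.
Let $u\to v$ be an edge of $F$ that is needed by $y$, so that $d(y,v)=d(y,u)+1$.
Choose a neighbor $w\ne u$ of $v$ in $H$.
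As $H$ has no triangle, $w$ is not adjacent to $u$.
By~\eqref{eq:last}, no shortest path from $y$ to $w$ can therefore pass through $u$.
Part (a) of the lemma and~\eqref{eq:last} give
\[
 d_{G'}(u,v)\le d_{G'}(u,w)+1\le d(y,w)+2\le d(y,v)+2.
\]
So part (b) applies with $\delta=1$.
Using Lemma~\ref{lem:forks} once more, we get
\[
 E+\alpha\le\ecc(y)+2\le E+3,
\]
which contradicts $\alpha>3$.

\smallskip\noindent
\textit{(The component is a directed cycle.)}
Let $\ell\ge6$ be its length and $M$ the largest eccentricity on it.
Applying~\eqref{eq:gate} to a node opposite to $y$ shows that
\begin{equation}\label{eq:depth}
 \pi(y)\le M-\lfloor\ell/2\rfloor\le M-3\qquad\text{for all }y\in H.
\end{equation}
By Lemma~\ref{lem:skip}(a), the successor of a node of eccentricity $M$ again has eccentricity $M$.
So all nodes of $H$ have eccentricity $M$.
If $\ell\ge8$, then~\eqref{eq:depth} and Lemma~\ref{lem:skip}(b) give $M\le M-1$.
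Hence $\ell\le7$.
A node that deletes its edge on the cycle then has eccentricity at most $(\ell-1)+(M-3)\le M+3$.
It saves $\alpha>3$, a contradiction.
\end{proof}

Wang~\cite{wang} proved that a MAX-NE whose graph is a tree has social cost at most three times the optimum.
This gives the following.

\begin{corollary}
For $\alpha>3$ we have $\PoA(n,\alpha)\le3$.
\end{corollary}

The second case of the proof also points to an example showing that the threshold cannot be lowered.

\begin{theorem}\label{thm:seven}
For $1\le\alpha\le3$ and every $n\ge14$, there is a MAX-NE whose graph contains a cycle.
\end{theorem}
\begin{proof}
Take a directed cycle $v_0\to v_1\to\dots\to v_6\to v_0$.
Attach the other nodes as leaves, at least one to each $v_i$, and let $v_i$ own the edges to its leaves.
Call $v_i$ together with its leaves \emph{group} $i$.
Cycle nodes have eccentricity $4$ and leaves have eccentricity $5$.

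Consider a node $u$, without loss of generality in group $0$, and a strategy with $t$ edges to other groups.
If $u=v_0$, it must keep the edges to its leaves, and we leave their price out of the comparison.
Without the $t$ edges, only two other groups have leaves within distance $3$ of $u$, and at most one has leaves within distance $2$.
Each of the $t$ edges adds at most three groups to the first count and at most one to the second.
So eccentricity at most $3$ requires $t\ge2$, and eccentricity at most $2$ requires $t\ge5$.

Since $\alpha\ge1$, every strategy with $t\ge1$ therefore costs at least $\alpha+4$.
This is the present cost of $v_0$, and it is at least the present cost $5$ of a leaf.
With $t=0$, a leaf still has eccentricity $5$, and $v_0$ has eccentricity $7\ge\alpha+4$.
\end{proof}

For $2<\alpha\le3$, cycles can thus occur.
We show that cycles far from a center are long, which forces the graph to grow exponentially.

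\begin{lemma}\label{lem:long}
Let $r$ be a center of $G$ and let $u$ be a fork.
Every cycle through an edge of $H$ owned by $u$ has length greater than $d(r,u)/2$.
\end{lemma}
\begin{proof}
Let $F$ consist of two edges $u\to v_1$ and $u\to v_2$ of $H$.
Let $C_i$ be a shortest cycle through $u\to v_i$, and let $\ell_i$ be its length.
Suppose that $\ell_1\le d(r,u)/2$.
Since $C_i$ is directed, it contains only one edge of $F$.
So $v_i$ stays within distance $\ell_i-1$ of $u$ when $F$ is deleted.

If $\ell_2\le d(r,u)$, then Lemma~\ref{lem:reroute}(b) applies with $z=r$ and $\delta=0$.
It gives $\ecc(u)+\alpha\le\ecc(r)+1$, which is impossible.
Otherwise $\ell_2>2\ell_1$.
Let $z$ be the node of $C_2$ given by Lemma~\ref{lem:cycle}(b).
Then $u\to v_2$ is not needed by $z$, and $d(z,u)\ge\ell_1-1$.
Again Lemma~\ref{lem:reroute}(b) applies with $\delta=0$.
It gives $\ecc(u)+\alpha\le\ecc(z)+1\le\ecc(u)+2$, contradicting $\alpha>2$.
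\end{proof}

\begin{theorem}\label{thm:log}
For $2<\alpha\le3$, every MAX-NE graph has radius less than $48(\log n+1)$, and $\PoA(n,\alpha)=\bigO(\log n)$.
\end{theorem}
\begin{proof}
Let $r$ be a center and $R=\ecc(r)$.
We may assume $R\ge20$.
Any node can buy an edge to $r$, so all eccentricities lie in $[R,R+4]$.

Let $H$ be the $2$-edge-connected component containing $r$, for the moment possibly a single node.
Consider a bridge $\{a,b\}$ with $a\in H$.
Let $A$ be the largest distance from $a$ on its side of the bridge, and let $B$ be the largest distance from $b$ on its side.
Then $B<R\le\ecc(b)=\max\{B,A+1\}$, so $A+1\ge R$.
Some node on the side of $b$ has eccentricity at least $B+1+A\ge B+R$, and hence $B\le4$.
Thus $\pi(y)\le5$ for all $y\in H$.
In particular, $H$ contains a node $x$ with $d(r,x)\ge R-5$, and the lemmas above apply to $H$.

By Lemma~\ref{lem:skip}(b), we have $\ecc(v_1)>\ecc(v_0)$ whenever $v_0\to v_1\to v_2$ is a path in $H$ and both $v_1$ and $v_2$ have degree two in $H$.
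So $H$ is not a cycle, and it has a fork.
Moreover, no path in $H$ consists of six nodes of degree two.
Such a path would be directed, and the eccentricity would increase five times in a row, starting at its predecessor.

Put $\rho=\lfloor R/8\rfloor$.
Suppose that two different non-backtracking walks in $H$ of length at most $\rho$ lead from $x$ to the same node.
Their union contains a cycle of length at most $2\rho$.
A shortest cycle through one of its edges is directed, so it contains an edge owned by a fork $u$ with $d(x,u)\le2\rho$.
Lemma~\ref{lem:long} gives $4\rho>d(r,u)\ge R-5-2\rho$, which is false for $R\ge20$.

Hence all these walks end in different nodes.
Their number at least doubles every six steps, so $n\ge2^{\lfloor\rho/6\rfloor}=2^{\lfloor R/48\rfloor}$.
Finally, for $\alpha\ge2/(n-2)$, the social cost of a MAX-NE of radius $R$ is less than $2+R$ times the optimum (\cite[Corollary~1]{ms}; see \cite[Equation~(1)]{schlegel}).
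\end{proof}

\section{Cheap Edges}
In this section, we construct equilibria of large radius for every price $\alpha\le1$.

Our graph is assembled from many blocks.
As in~\cite{schlegel}, each block is a subdivided bipartite double cover whose subdivision nodes buy all its edges.
The graph being covered is a variant of the Hanoi graphs of~\cite{llm}.
In the graph of~\cite{schlegel}, one additional edge can reduce an eccentricity by one, so it is not an equilibrium for $\alpha<1$.
We remove this option by joining blocks with links of two different lengths.

Fix $\alpha\in(0,1]$ and an integer $m\ge1$.
Put $h=2^m$ and $D=4h+3$, and let $q$ be the smallest prime with
\begin{equation}\label{eq:q}
 q>(2m+3)\left(\frac{D+2}{\alpha}+1\right).
\end{equation}
The blocks are indexed by $I=\mathbb{F}_q\times\mathbb{F}_q\times\mathbb{Z}_3$.
For $a,b\in I$, write $a\Rightarrow b$ if $b-a=(t,t^2,1)$ for some $t\in\mathbb{F}_q$.

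\begin{lemma}\label{lem:relation}
The relation $\Rightarrow$ has the following properties.
\begin{enumerate}
\item[(a)] For every $a$, there are $q$ indices $c$ with $a\Rightarrow c$ and $q$ indices $c$ with $c\Rightarrow a$.
\item[(b)] If $a\Rightarrow b$, then $b\not\Rightarrow a$, and there is no $c$ with $a\Rightarrow c\Rightarrow b$.
\item[(c)] If $a\Rightarrow b$, $a'\Rightarrow b'$, $a\Rightarrow b'$ and $a'\Rightarrow b$, then $a=a'$ or $b=b'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate, and (b) follows from the third coordinate.
In (c), let $t_1,\dots,t_4$ be the parameters of the four relations in the given order.
Then $t_1+t_2=t_3+t_4$ and $t_1^2+t_2^2=t_3^2+t_4^2$.
As $q$ is odd, also $t_1t_2=t_3t_4$.
Hence $t_1=t_3$ or $t_1=t_4$, that is, $b=b'$ or $a=a'$.
\end{proof}

The \emph{letters} of an index $a$ are the ordered pairs $(a,b)$ and $(b,a)$ with $b\ne a$.
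A \emph{height function} $f$ for $a$ maps these letters to $\{0,\dots,h\}$ such that, for each $j=0,\dots,m+1$,
\begin{equation}\label{eq:height}
 \text{at most $j$ letters have height greater than }\lfloor h/2^j\rfloor.
\end{equation}
Its \emph{support} is the set of letters of positive height, and has size at most $m+1$.
Two height functions are \emph{close} if they differ by at most one at every letter.
In particular, every height function is close to itself.
A \emph{walk} is a sequence of height functions in which consecutive ones are close.
For a letter $\lambda$, let $p_\lambda$ be the function with height $h$ at $\lambda$ and height $0$ elsewhere.

\begin{lemma}\label{lem:walks}
Any two height functions for $a$ are joined by a walk with $2h-1$ steps.
Every height function $f$ is joined to every $p_\lambda$ by a walk with $h$ steps, and there is no shorter walk if $f(\lambda)=0$.
\end{lemma}
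\begin{proof}
Lowering heights preserves~\eqref{eq:height}.
In $h-1$ steps we can lower all heights to at most one, and any two such functions are close.
This gives the first claim.

For $0\le t\le h$, define $f_t(\lambda)=\max\{f(\lambda)-t,\,t\}$ and $f_t(\kappa)=\max\{f(\kappa)-t,\,0\}$ for $\kappa\ne\lambda$.
Then $f_0=f$ and $f_h=p_\lambda$, and each height changes by at most one per step.
To check~\eqref{eq:height} for $f_t$, let $j\ge1$ and $\theta=\lfloor h/2^j\rfloor$.
If $t\le\theta$, every letter with $f_t>\theta$ also has $f>\theta$.
If $t>\theta$, every letter $\kappa\ne\lambda$ with $f_t(\kappa)>\theta$ satisfies $f(\kappa)\ge2\theta+2>\lfloor h/2^{j-1}\rfloor$, and there are at most $j-1$ such letters.
The last claim holds because the height of $\lambda$ must rise from $0$ to $h$.
\end{proof}

We now define the strategy profile and its graph $G$.

\smallskip\noindent
\textit{(Blocks.)}
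The block $B_a$ has two \emph{hubs} $(f,+)$ and $(f,-)$ for every height function $f$ for $a$.
For every ordered pair $(f,g)$ of close height functions, it has one or more \emph{connectors}.
Each of them buys the two edges to $(f,+)$ and $(g,-)$.
The support of a hub is that of its height function.
The support of a connector is the union of the supports of its two neighbors.

\smallskip\noindent
\textit{(Links.)}
For every ordered pair $\lambda=(a,b)$ of distinct indices, a \emph{link} joins the hub $(p_\lambda,+)$ of $B_a$ to the hub $(p_\lambda,-)$ of $B_b$.
These two hubs are the \emph{ports} of $\lambda$.
If $a\Rightarrow b$, the link is \emph{long}: a new node, its \emph{relay}, buys an edge to each of the two ports.
Otherwise the link is \emph{short}: the port in $B_a$ buys an edge to the port in $B_b$.

\smallskip
Every port belongs to exactly one link, and different ports in a block belong to different letters.
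We call connectors and relays \emph{middle nodes}.
A middle node has exactly two neighbors, a positive and a negative hub, and it owns both edges.

\begin{lemma}\label{lem:block}
Consider distances inside a block.
\begin{enumerate}
\item[(a)] Any two hubs have distance at most $4h$.
\item[(b)] Let $P$ be the port of a letter $\lambda$.
The distance from a node $v$ to $P$ is at most $2h$ if $v$ is a hub with the sign of $P$, at most $2h+1$ if $v$ is a connector, and at most $2h+2$ if $v$ is a hub with the opposite sign.
Equality holds if $\lambda$ is not in the support of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Walks with $k$ steps between height functions correspond to walks of length $2k$ between hubs, along which the sign changes $k$ times.
A walk can be lengthened by one step by repeating a function.
Since $h$ is even, the claims about hubs follow from Lemma~\ref{lem:walks}.
The claim about connectors follows since a connector has one neighbor of each sign.
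\end{proof}

\begin{lemma}\label{lem:diameter}
The diameter of $G$ is at most $D$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:block}, a positive hub of $B_a$ and a negative hub of $B_b$ have distance at most $4h+2$, and at most $4h+1$ unless $a\Rightarrow b$.
For $a\ne b$, this uses the link $(a,b)$.
It follows that every hub is within distance $4h+3$ of every middle node.

Next, take two hubs of the same sign in different blocks $B_a$ and $B_b$.
By Lemma~\ref{lem:relation}(b), one of the links $(a,b)$ and $(b,a)$ is short.
Exactly one of its ports has the sign of the two hubs, so their distance is at most $2h+1+(2h+2)=D$.
Hubs in the same block are covered by Lemma~\ref{lem:block}(a).

Finally, take two middle nodes.
Let the positive and negative neighbors of the first lie in $B_a$ and $B_b$, and those of the second in $B_{a'}$ and $B_{b'}$.
Thus $a=b$ or $a\Rightarrow b$, and likewise for $a'$ and $b'$.
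By the first paragraph, the two nodes have distance at most $D$ unless both $a\Rightarrow b'$ and $a'\Rightarrow b$.
In that case, Lemma~\ref{lem:relation}(b) shows that both nodes are relays, and Lemma~\ref{lem:relation}(c) gives $a=a'$ or $b=b'$.
They then have neighbors in a common block, so their distance is at most $4h+2$.
\end{proof}

In each block $B_c$, fix a connector $x_c$ between the two hubs of the zero function.
Inside $B_c$, it has distance exactly $2h+1$ from every port.

\begin{lemma}\label{lem:far}
Let $u$ be a node and $Z$ a set of at most $(D+2)/\alpha$ nodes.
Then there is an index $c$ with $d(u,x_c)\ge D$ and $d(z,x_c)\ge D-1$ for all $z\in Z$.
\end{lemma}
\begin{proof}
We say that a node of $B_a$ \emph{touches} $a$ and every index that occurs in a letter of its support.
The relay of $(a,b)$ touches $a$ and $b$.
Every node touches at most $2m+3$ indices.

Let $v$ be a node that does not touch $c$, and consider a shortest path from $v$ to $x_c$.
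After its last entry into $B_c$, the path has length at least $2h+1$.
Just before that, it traverses an entire link, starting at a port $P$ of some block $B_b$.
Let $Q$ be the maximal segment of the path that lies inside $B_b$ and ends at $P$.

If $Q$ does not start at $v$, it starts at a port other than $P$ and is preceded by at least one edge.
By Lemma~\ref{lem:block}(b), the path then has length at least $1+2h+1+(2h+1)=D$.

If $Q$ starts at $v$, note that the letter of $P$ contains $c$, so it is not in the support of $v$.
The path then has length at least $2h+1+(2h+1)=D-1$.
Equality requires that $v$ is a hub with the sign of $P$ and that the link is short.
This link is $(b,c)$ if the sign is positive, and $(c,b)$ if it is negative.

So $d(v,x_c)\ge D-1$ in all cases.
Moreover, $d(v,x_c)\ge D$ if $v$ is a middle node, a positive hub of $B_b$ with $b\Rightarrow c$, or a negative hub of $B_b$ with $c\Rightarrow b$.
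By Lemma~\ref{lem:relation}(a), at least $q$ indices $c$ satisfy this additional condition for $v=u$.
By~\eqref{eq:q}, one of them is touched by no node of $Z\cup\{u\}$.
\end{proof}

\begin{theorem}\label{thm:cheap}
There is an absolute constant $K\ge1$ with the following property.
For every $\alpha\in(0,1]$, every integer $m\ge1$ and every $n\ge2^{Km(m+\log(1/\alpha))}$, there is a MAX-NE on $n$ nodes in which all nodes have eccentricity $2^{m+2}+3$.
In particular, its graph is not a tree.
\end{theorem}
\begin{proof}
We use the profile defined above.
By Lemmas~\ref{lem:diameter} and~\ref{lem:far}, all eccentricities equal $D$.
Every node owns at most two edges, so its cost is at most $D+2$.

Suppose that a node $u$ lowers its cost by switching to a strategy $Z$.
Then $|Z|\le(D+2)/\alpha$.
Take $c$ from Lemma~\ref{lem:far}.
A shortest path from $u$ can use a new edge only as its first edge, so $x_c$ is still at distance at least $D$ from $u$.
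Hence $u$ must buy fewer edges than before.
This leaves two cases.

\smallskip\noindent
\textit{(The node $u$ is a middle node.)}
No other node buys an edge to $u$, so $u$ must buy exactly one edge, say to $z$.
Lemma~\ref{lem:far}, applied to the node $z$ and the set $\{u\}$, gives a node other than $u$ at distance at least $D$ from $z$.
The eccentricity of $u$ thus becomes at least $D+1$, while $u$ saves only $\alpha\le1$.

\smallskip\noindent
\textit{(The node $u$ owns a short link $(a,b)$ and deletes it.)}
Decompose a shortest path from $u$ to $x_b$ in the new graph as in the proof of Lemma~\ref{lem:far}.
If the segment $Q$ starts at $u$, it ends at the port of $(b,a)$, whose sign is opposite to that of $u$.
The path then has length at least $(2h+2)+1+(2h+1)=D+1$.
Otherwise, the path first needs at least $2h$ steps to reach another port of $B_a$, and then at least $D$ further steps.
Again the eccentricity rises by at least $1\ge\alpha$.

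\smallskip
So the profile is a MAX-NE.
There are $3q^2$ blocks and $3q^3$ relays, and each block has at most $(6q^2(h+1))^{m+1}$ height functions.
By Bertrand's postulate, $\log q=\bigO(m+\log(1/\alpha))$.
With one connector for each close pair, there are therefore at most $2^{Km(m+\log(1/\alpha))}$ nodes for a suitable constant $K$.
Additional connectors give every larger value of $n$.
\end{proof}

We now compare this with the known upper bounds.
For $\alpha=1$, we read $\log n/\log(1/\alpha)$ as $\infty$.

\begin{corollary}\label{cor:cheap}
There are absolute constants $c,C>0$ such that, for all $n\ge3$ and $0<\alpha\le1$,
\[
 2^{c\mu-1}\le\PoA(n,\alpha)\le2^{C(\mu+1)},
 \qquad\text{where }\mu=\min\left\{\sqrt{\log n},\ \frac{\log n}{\log(1/\alpha)}\right\}.
\]
\end{corollary}
\begin{proof}
Let $m=\lfloor\mu/(2K)\rfloor$, so that $Km(m+\log(1/\alpha))\le\log n$.
If $m\ge1$, Theorem~\ref{thm:cheap} gives a MAX-NE of social cost more than $2^{m+2}n$, while a star costs less than $3n$.
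Hence $\PoA\ge2^m$, which also holds for $m=0$.
This is the lower bound with $c=1/(2K)$.

The upper bound combines two known results.
First, $\PoA(n,\alpha)=2^{\bigO(\sqrt{\log n})}$ uniformly in $\alpha>0$ (\cite{demaine,ms}; see \cite[Equation~(2)]{schlegel}).
Second, for every $\varepsilon>0$ and $\alpha\le n^{-\varepsilon}$, we have $\PoA(n,\alpha)<2+\frac53(4^{\lceil1/\varepsilon\rceil}-1)$ \cite[Proposition~2.1]{schlegel}.
For $\alpha<1$, we apply the latter with $\varepsilon=\log(1/\alpha)/\log n$.
\end{proof}

\section{Edges of Varying Quality}\label{sec:qos}
In this section, we turn to the quality-of-service version of the MAX-game.
With a single quality, the price of anarchy is always $n^{o(1)}$.
A choice of qualities can make it much larger.

\begin{theorem}\label{thm:qos}
For every price function, the price of anarchy of the MAX-game is at most $2n$.
For the linear price function $p(x)=\frac{n-x}{n-1}+\frac1n$ on $[1,n]$, it is at least $n/3$.
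\end{theorem}
\begin{proof}
Let $\gamma=\inf_x(x+p(x))>0$.
A node can buy edges of any one length to all other nodes, so its equilibrium cost is at most $(n-1)\gamma$.
For the optimum, we use the argument of~\cite[Lemma~3.1]{qos}.
In a connected graph, each node $v$ has an incident edge of some length $x_v\le\ecc(v)$, and each edge is chosen by at most two nodes.
So every profile costs at least $\sum_v(x_v+p(x_v)/2)\ge n\gamma/2$.
This proves the upper bound.

For the lower bound, take the complete graph with all lengths equal to $n$ and arbitrary owners.
A node $u$ that owns $j\le n-1$ edges has cost $n+j/n<n+1$.
Consider any other strategy of $u$.
All edges not owned by $u$ have length $n$, so a node that is no longer adjacent to $u$ has distance at least $n+1$ from it.
An improving strategy therefore keeps $u$ adjacent to all nodes, which costs at least $j/n$.
It must then have eccentricity $x<n$.
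This requires $u$ to buy an edge of length at most $x$ to every other node, for a total cost of at least
\[
 (n-1)p(x)+x=n+\frac{n-1}{n}\ge n+\frac jn.
\]
So the complete graph is a MAX-NE, and its social cost is at least $n^2$.
A star with edges of length one costs less than $3n$.
\end{proof}

Consequently, the bound $\bigO(n^{1/3})$ of~\cite[Theorem~3.5]{qos} does not hold for all price functions.
Its proof, in Lemma~3.4 of that paper, needs a long shortest path to contain a node in each distance interval $(kx,(k+1)x]$.
This can fail when the equilibrium has edges longer than $x$.

\section{Conclusion}
The equilibria of the MAX-game are all trees exactly when the edge price exceeds three, and a directed seven-cycle marks the boundary.
At the other end, the large price of anarchy found at $\alpha=1$ is not caused by a tie.
It persists for all smaller prices and becomes bounded only when the price is polynomially small in $n$.
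It remains open whether the price of anarchy is bounded for $1<\alpha\le3$.
The best upper bounds are now $2^{\bigO(\sqrt{\log n})}$ for $1<\alpha\le2$ and $\bigO(\log n)$ for $2<\alpha\le3$.
Our proof of the tree threshold relies on a node's cost being attained at a single farthest node, so it does not settle the corresponding conjecture for the SUM-game.

\begin{thebibliography}{99}

\bibitem{albers}
S.~Albers, S.~Eilts, E.~Even-Dar, Y.~Mansour, and L.~Roditty.
On Nash equilibria for a network creation game.
In \emph{Proc.\ SODA}, 2006.

\bibitem{am}
C.~\`Alvarez and A.~Messegu\'e.
Network creation games: Structure vs anarchy.
arXiv:1706.09132, 2017.

\bibitem{bl}
D.~Bil\`o and P.~Lenzner.
On the tree conjecture for the network creation game.
\emph{Theory of Computing Systems} 64, 2020.

\bibitem{qos}
A.~Cord-Landwehr, A.~M\"acker, and F.~Meyer auf der Heide.
Quality of service in network creation games.
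In \emph{Proc.\ WINE}, 2014. Statement numbers refer to arXiv:1409.5366.

\bibitem{demaine}
E.~D.~Demaine, M.~Hajiaghayi, H.~Mahini, and M.~Zadimoghaddam.
The price of anarchy in network creation games.
\emph{ACM Transactions on Algorithms} 8(2), 2012. Conference version: PODC 2007.

\bibitem{dv}
J.~Dippel and A.~Vetta.
One $n$ remains to settle the tree conjecture.
In \emph{Proc.\ STACS}, 2024.

\bibitem{fabrikant}
A.~Fabrikant, A.~Luthra, E.~Maneva, C.~H.~Papadimitriou, and S.~Shenker.
On a network creation game.
In \emph{Proc.\ PODC}, 2003.

\bibitem{llm}
M.~Lavrov, P.-S.~Loh, and A.~Messegu\'e.
Distance-uniform graphs with large diameter.
arXiv:1703.01477, 2017.

\bibitem{mmm}
A.~Mamageishvili, M.~Mihal\'ak, and D.~M\"uller.
Tree Nash equilibria in the network creation game.
In \emph{Proc.\ WAW}, 2013.

\bibitem{ms}
M.~Mihal\'ak and J.~C.~Schlegel.
The price of anarchy in network creation games is (mostly) constant.
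\emph{Theory of Computing Systems} 53(1), 2013.

\bibitem{schlegel}
C.~Schlegel.
The price of anarchy in the max-distance network creation game is not constant.
arXiv:2609.17395, 2026.

\bibitem{wang}
Q.~Wang.
On tree equilibria in max-distance network creation games.
In \emph{Proc.\ SAGT}, 2022. arXiv:2106.15961.

\end{thebibliography}

\end{document}
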